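\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{q}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tf}{\tilde{f}}

\begin{document}

\title{Noncommuting pure braids generate a free group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Leininger and Margalit that two
noncommuting pure braids generate a free group. The argument uses covering
spaces and the Magnus expansion, and it extends to pure braids on orientable
surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $PB_n$ for Artin's group of pure braids with $n$ strands. Answering a
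question of Paris, Leininger and Margalit \cite{LM} proved the following
theorem, of which we give a new proof.

\begin{main}
For every $n\geq 0$, any two noncommuting elements of $PB_n$ freely generate a
free group of rank two.
\end{main}

Purity cannot be dropped, since the full braid group on three strands has two
generators and is neither free nor abelian. Before \cite{LM}, the same
alternative had been established for right-angled Artin groups by Baudisch
\cite{baudisch}, and for pairs of pure braids that are Dehn twists or positive
multitwists by Ishida \cite{ishida} and Hamidi-Tehrani \cite{hht}.

The proof in \cite{LM}, which is the only earlier one we know, deletes strands
and argues by induction. The difficulty arises when every deletion makes the
two braids commute. There the argument branches according to the
Nielsen--Thurston classification and Ivanov's description of abelian subgroups
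\cite{ivanov}. One branch rests on the Jaco--Shalen theorem on two-generator
subgroups of 3-manifold groups \cite{JS}. The other combines the trees found in
the curve complex by Kent--Leininger--Schleimer \cite{KLS}, the
Kapovich--Weidmann theorem on two-generator groups acting on trees \cite{KW},
and Whittlesey's theorem on Brunnian mapping classes \cite{whittlesey}.

We keep the induction and use none of these results. Besides covering space
theory, we need four classical facts: the Birman exact sequence, the
Nielsen--Schreier theorem, the injectivity of the Magnus expansion, and the
theorem that homotopic homeomorphisms of a surface are isotopic.

The idea is as follows. We may assume that the commutator $c$ of the two braids
dies when either of the first two strands is deleted. Then $c$ is a loop in a
punctured plane, and the two braids permute the punctures, giving an action of
$\Z^2$. Pick a monomial in the leading term of the Magnus expansion of $c$; it
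is a finite sequence of punctures. Now fill in every puncture that is moved by
the stabilizer of this sequence. The loop $c$ survives, and the stabilizer acts
by inner automorphisms on the free fundamental group of what remains. Freeness
can then be read off from abelianizations.

The proof occupies Sections~\ref{reduction}--\ref{proof}. In
Section~\ref{questions}, which is not needed for the Main Theorem, we use the
same argument to answer a question of Church about surface braids.

\medskip
\noindent\textbf{Sources.} The induction in Section~\ref{reduction} is taken
from \cite{LM}. Free groups of infinite rank whose generators are permuted up
to conjugacy by braids appear in work of Gonz\'alez-Meneses and Paris
\cite{GMP}, and Gonz\'alez-Meneses \cite{GM} applied the Magnus expansion to
them in order to construct orderings. Lemma~\ref{injective} is a well-known
special case of a theorem of Stallings \cite{stallings}. Lemma~\ref{periodic}
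is a variant of the observation of Kim and Rolfsen \cite{KR} that automorphisms
acting trivially on homology preserve the Magnus ordering. Lemma~\ref{inner}
uses the subgroup fixed by a lifted homeomorphism, a standard device of Nielsen
fixed point theory.

\section{Reduction to two strands}\label{reduction}

For $n\geq 2$, let $\rho_1,\rho_2\colon PB_n\to PB_{n-1}$ delete the first and
the second strand, respectively, and set
\[ N=\ker\rho_1\cap\ker\rho_2 .\]

\begin{theorem}\label{twostrands}
Let $g,h\in PB_n$. If $[g,h]$ is a nontrivial element of $N$, then $g$ and $h$
freely generate a free group.
\end{theorem}

\begin{proof}[Proof of the Main Theorem from Theorem~\ref{twostrands}]
We induct on $n$, the groups $PB_0$ and $PB_1$ being trivial. Suppose that
$g,h\in PB_n$ do not commute. If $\rho_i(g)$ and $\rho_i(h)$ do not commute for
some $i\in\{1,2\}$, then they satisfy no nontrivial relation, and so neither do
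$g$ and $h$. Otherwise $[g,h]\in N$, and Theorem~\ref{twostrands} applies.
\end{proof}

\section{Lifting a puncture}\label{lifting}

After recalling the Magnus expansion, we describe $N$ as the fundamental group
of a punctured plane and prove two lemmas about the way braids move the
punctures.

\subsection{Leading terms}\label{magnus}

Let $L$ be a free group with basis $\{m_x\}_{x\in X}$, possibly infinite. The
Magnus expansion $m_x\mapsto 1+x$ embeds $L$ in the units of the ring of
integral power series in the noncommuting variables $x\in X$
\cite[\S5.5]{MKS}. Let $L(k)$ consist of those $w\in L$ whose expansion has no
terms of degrees $1,\dots,k-1$, and let $\lambda_k(w)$ be the term of degree
$k$. This is a finite linear combination of monomials $x_1\cdots x_k$, which we
regard as an element of $(L^{\ab})^{\otimes k}$. Then $L(k)$ is a subgroup, and
$\lambda_k$ is a homomorphism on it. For each $w\neq1$ there is a unique $k$
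with $w\in L(k)$ and $\lambda_k(w)\neq0$, and we call $\lambda_k(w)$ the
\emph{leading term} of $w$.

If $\phi\colon L\to M$ is a homomorphism of free groups, then the expansion of
$\phi(w)$ is obtained from that of $w$ by substituting the expansion of
$\phi(m_x)$ for each $1+x$. So $\phi(L(k))\subset M(k)$, and
\begin{equation}\label{natural}
\lambda_k(\phi(w))=(\phi^{\ab})^{\otimes k}(\lambda_k(w))
\qquad\text{for } w\in L(k).
\end{equation}

\begin{lemma}\label{injective}
A homomorphism $\phi$ between free groups is injective if $\phi^{\ab}$ is.
\end{lemma}

\begin{proof}
Tensor powers of an injection between free abelian groups are injective. So
\eqref{natural} shows that $\phi$ takes an element with a nonzero leading term
to another such element.
\end{proof}

\subsection{The universal cover}\label{cover}

We view $PB_n$ as the group of isotopy classes of homeomorphisms of a disk that
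fix the boundary pointwise and fix interior points $p_1,\dots,p_n$. Let $D$ be
the open disk with $p_3,\dots,p_n$ removed. The Birman exact sequence
\cite{birman}, \cite[Chapters 4 and 9]{FM} identifies $\ker\rho_1$ with
$\pi_1(D-p_2,p_1)$. Under this identification, conjugation by a braid is the
automorphism induced by the corresponding homeomorphism, and $\rho_2$ restricts
to the natural map $\pi_1(D-p_2,p_1)\to\pi_1(D,p_1)$.

Let $\tD$ be the universal cover of $D$, let $o\in\tD$ be a lift of $p_1$, and
let $X\subset\tD$ be the full preimage of $p_2$. We conclude that
\[ N=\pi_1(\tD-X,o). \]
As $X$ is a closed discrete subset of a plane, $N$ is free, with a basis
$\{m_x\}_{x\in X}$ in which $m_x$ is a positively oriented meridian of $x$.

A homeomorphism representing $f\in PB_n$ has a unique lift $\tf$ that fixes
$o$. These lifts define an action of $PB_n$ on $X$, and $fm_xf^{-1}$ is
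conjugate in $N$ to $m_{f(x)}$. Thus $PB_n$ acts on $N^{\ab}$ by permuting the
basis $X$. In particular, $N$ acts trivially on $X$. By \eqref{natural},
\begin{equation}\label{permute}
\lambda_k(fwf^{-1})=f\cdot\lambda_k(w)\qquad\text{for } w\in N(k),
\end{equation}
where $f$ acts on monomials letter by letter.

For $Y\subset X$, let $N_Y=\pi_1(\tD-Y,o)$. This is the free group on
$\{m_y\}_{y\in Y}$, obtained from $N$ by killing the other generators. A braid
that preserves $Y$ induces an automorphism of $N_Y$.

\subsection{Periodic points}

Let $\pi\cong\pi_1(D,p_1)$ be the deck group of $\tD$. It is a free group, and
it acts freely and transitively on $X$.

\begin{lemma}\label{periodic}
Let $f\in PB_n$ and $x\in X$. If $f^r(x)=x$ for some $r\geq1$, then $f(x)=x$.
\end{lemma}

\begin{proof}
Conjugation by $\tf$ is an automorphism $\alpha$ of $\pi$. It acts trivially on
$\pi^{\ab}=H_1(D)$, because $f$ is pure. Write $f(x)=\gamma x$ with
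$\gamma\in\pi$. Then $f^r(x)=\alpha^{r-1}(\gamma)\cdots\alpha(\gamma)\gamma\,x$,
and so
\begin{equation}\label{product}
\alpha^{r-1}(\gamma)\cdots\alpha(\gamma)\,\gamma=1 .
\end{equation}
If $\gamma\neq1$, then by \eqref{natural} all $r$ factors have the same leading
term $\lambda_k(\gamma)$. Applying $\lambda_k$ to \eqref{product} gives
$r\lambda_k(\gamma)=0$, a contradiction.
\end{proof}

\subsection{Fixed points}

The following is the theorem of Baer and Epstein \cite[\S6]{epstein}.
\begin{quote}
\emph{Let $S$ be a connected orientable surface without boundary, compact or
not, other than the sphere. An orientation-preserving homeomorphism of $S$ that
fixes a point $q$ and acts trivially on $\pi_1(S,q)$ is isotopic to the
identity relative to $q$.}
\end{quote}

\begin{lemma}\label{inner}
If $f\in PB_n$ fixes every point of a nonempty set $Y\subset X$, then $f$
induces an inner automorphism of $N_Y$.
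\end{lemma}

\begin{proof}
Choose $y\in Y$, and let $C<\pi$ be the group of deck transformations that
commute with $\tf$. If $\gamma\in\pi$ and $\gamma y\in Y$, then the deck
transformations $\tf\gamma\tf^{-1}$ and $\gamma$ agree at $y$, and so are
equal. Hence $Y\subset Cy$.

The map $\tf$ descends to a homeomorphism of the surface $S=\tD/C$. This
homeomorphism fixes the image $q$ of $y$ and acts trivially on
$\pi_1(S,q)\cong C$, so it is isotopic to the identity relative to $q$. Lift
the isotopy to $\tD$, starting from $\tf$. The lifted isotopy fixes each point
of the fiber $Cy$ throughout. It ends at a deck transformation that fixes $y$,
that is, at the identity. Therefore $\tf$ is freely homotopic to the identity
as a map of $\tD-Y$, and so it acts on $\pi_1(\tD-Y,o)$ by a conjugation.
\end{proof}

\section{Proof of Theorem~\ref{twostrands}}\label{proof}

Let $F$ be the free group on letters $a,b$, and map it to $PB_n$ by
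$a\mapsto g$ and $b\mapsto h$. We must show that this map is injective. Put
$c=[g,h]$. The commutator subgroup $F'$ is the normal closure of $[a,b]$, so it
maps into $N$. The action of $F$ on $X$ therefore factors through
$A=F/F'\cong\Z^2$.

Let $\lambda_k(c)$ be the leading term of $c\in N$. Among the monomials that
occur in it, choose one, $W$, whose stabilizer $B<A$ has the least rank. By
Lemma~\ref{periodic}, the quotient of $A$ by the stabilizer of any monomial is
torsion free. Let $Y\subset X$ be the set of points fixed by $B$. It contains
the letters of $W$, and it is $A$-invariant because $A$ is abelian.

We claim that $|Y|\geq2$. If $B\neq A$, then the orbit of $W$ is infinite, and
so $Y$ is infinite. If $B=A$, then $A$ fixes every monomial of $\lambda_k(c)$,
so it suffices to find two such monomials. The linking number of the first two
strands is a homomorphism $PB_n\to\Z$. It kills the commutator $c$ and sends
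all the $m_x$ to the same generator. By \eqref{natural}, the coefficients of
$\lambda_k(c)$ add up to zero, which proves the claim.

Thus $N_Y$ has trivial center, and we identify it with its group of inner
automorphisms. Consider the action
\[ \theta\colon F\to\langle g,h\rangle\to\Aut(N_Y). \]
Let $K<F$ be the preimage of $B$, and let $H=\theta(K)$. By Lemma~\ref{inner}
we have $H<N_Y$, and so \emph{$H$ is free}. On $F'$, the map $\theta$ is simply
the composition $F'\to N\to N_Y$. The map $N\to N_Y$ erases from a Magnus
expansion the monomials that have a letter outside $Y$. So \eqref{permute}
gives the following.
\begin{itemize}
\item[$(*)$] For every $u\in F$, the monomial $u\cdot W$ occurs in the leading
term of the element $\theta(u[a,b]u^{-1})$ of $H$.
\end{itemize}

It is enough to prove that the surjection $K^{\ab}\to H^{\ab}$ is injective.
Indeed, Lemma~\ref{injective} then shows that $\theta$ is injective on $K$,
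which contains $F'$. So $[\ker\theta,F]\subset\ker\theta\cap F'=1$, and since
$F$ has trivial center, $\theta$ is injective. There is one case for each
possible rank of $B$.

\medskip
\noindent\textbf{Case 1.} $B=A$.

\smallskip
\noindent Here $K=F$. The free group $H$ is generated by two elements, and it
is nonabelian by $(*)$. So $K^{\ab}\to H^{\ab}$ is a surjection
$\Z^2\to\Z^2$, and hence is injective.

\medskip
\noindent\textbf{Case 2.} $B\cong\Z$.

\smallskip
\noindent Since $A/B$ is torsion free, $F$ has a basis $s,t$ such that the
image of $t$ generates $B$. Then $K$ is freely generated by the elements
$s^its^{-i}$. So $K^{\ab}\cong\Z[s^{\pm1}]$, and $H^{\ab}$ is the quotient of
this ring by an ideal. Suppose that the ideal is nonzero. Then $H^{\ab}$ has
finite rank, so the free group $H$ is finitely generated, and only finitely
many letters appear in the Magnus expansions of its elements. This contradicts
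$(*)$, because the monomials $s^i\cdot W$ are distinct and all have degree $k$.

\medskip
\noindent\textbf{Case 3.} $B$ is trivial.

\smallskip
\noindent Here $K=F'$ and $Y=X$. The group $H$ is generated by conjugates of
$c$, so it lies in $N(k)$, and $\lambda_k$ defines a homomorphism on $H^{\ab}$.
Every element of $K^{\ab}$ has the form $P\cdot[a,b]$ with $P$ in the group
ring $\Z A$. By \eqref{permute}, the composition
\[ K^{\ab}\to H^{\ab}\to (N^{\ab})^{\otimes k} \]
sends this element to $P\cdot\lambda_k(c)$. The orbit of $W$ spans a direct
summand of the $\Z A$-module $(N^{\ab})^{\otimes k}$. This summand is
isomorphic to $\Z A$, and $\lambda_k(c)$ has a nonzero component in it. Since
$\Z A$ is an integral domain, $P\cdot\lambda_k(c)=0$ forces $P=0$. Hence
$K^{\ab}\to H^{\ab}$ is injective.

\medskip
This proves Theorem~\ref{twostrands}, and with it the Main Theorem. \qed

\section{Extensions and questions}\label{questions}

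\noindent\textbf{Surface braid groups.} Church asked whether the Main Theorem
holds for the pure braid groups $PB_n(\Sigma)$ of other surfaces, and Leininger
and Margalit conjectured that it does \cite[\S5]{LM}. The Klein bottle group
shows that nonorientable surfaces can fail. For orientable ones, our proof
needs only two adjustments.

\begin{theorem}\label{surfaces}
Let $\Sigma$ be a compact connected orientable surface other than the sphere.
Any two noncommuting elements of $PB_n(\Sigma)$ freely generate a free group.
\end{theorem}

\begin{proof}
For $n=1$ this holds because every subgroup of $\pi_1(\Sigma)$ is free or is
the fundamental group of a closed orientable surface. For $n\geq2$, let $D$ be
the interior of $\Sigma$ with $p_3,\dots,p_n$ removed. Each braid is realized
by a homeomorphism that is isotopic to the identity on $\Sigma$, and the
Fadell--Neuwirth sequence \cite{FN} gives the description of $\ker\rho_1$ used
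in Section~\ref{cover}. Sections~\ref{reduction}--\ref{proof} then apply
unchanged, apart from the following two steps.

The first is the deduction of $\gamma=1$ from \eqref{product}. If $D$ is
noncompact, then $\pi$ is free. The automorphism $\alpha$ acts trivially on
$H_1(\Sigma)$ and on the kernel of $H_1(D)\to H_1(\Sigma)$, so it acts
unipotently on each tensor power of $H_1(D)$. The operator
$1+\alpha+\dots+\alpha^{r-1}$ is therefore injective there, and we conclude as
before. If $D=\Sigma$ is closed, then $\alpha$ is conjugation by some
$\delta\in\pi$, and \eqref{product} reads $(\delta^{-1}\gamma)^r=\delta^{-r}$.
Roots in $\pi$ are unique, so $\gamma=1$.

The second is the claim that $|Y|\geq2$ when $B=A$. Suppose that $Y=\{y\}$.
Then $c$ has nontrivial image in $N_Y\cong\Z$, since $W$ survives. Let $Q$ be
the group of pure braids based at $p_2,\dots,p_n$ in which the strand at $p_2$
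carries a unit tangent vector, and let $z\in Q$ be the central element that
rotates this vector once. Doubling the strand in the direction of the vector
defines $\sigma\colon Q\to PB_n(\Sigma)$, and
$\rho_1\sigma\colon Q\to PB_{n-1}(\Sigma)$ is surjective with kernel
$\langle z\rangle$. The group $\ker\rho_1$ acts on $X$ through the deck group
$(\ker\rho_1)/N$. After conjugating $g$ and $h$, we may thus assume that
$\sigma(z)$ is a meridian of $y$. Then $\sigma(Q)$ fixes $y$, and so the
stabilizer of $y$ is $N\sigma(Q)$.

Write $g\in N\sigma(u)$ and $h\in N\sigma(v)$. As $\rho_1(c)=1$, we have
$[u,v]=z^j$ for some $j$. The stabilizer of $y$ acts trivially on $N_Y$, so $c$
and $\sigma(z)^j$ have the same image in $N_Y$. Hence $j\neq0$. Now forget all
strands but the one at $p_2$. This maps $Q$ to the fundamental group of the
unit tangent bundle of $\Sigma$, a central extension of $\pi_1(\Sigma)$ by
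$\langle z\rangle\cong\Z$. In this extension, two elements commute whenever
their images in $\pi_1(\Sigma)$ do. Indeed, either the bundle is trivial, or
$\Sigma$ is closed of genus at least two and the two images lie in a cyclic
subgroup. So $j=0$, a contradiction.
\end{proof}

\noindent\textbf{Torelli groups.} Leininger and Margalit also conjectured the
same alternative for the Torelli group of a closed surface
\cite[Conjecture~5.1]{LM}. Our argument does not reach this group, where there
are no strands to delete. An intermediate problem is suggested by the group of
basis-conjugating automorphisms of a free group. That group contains $PB_n$ and
has analogues of the maps $\rho_i$, but our proof of Lemma~\ref{inner} is
two-dimensional and does not apply to it.

\begin{q}
Do two noncommuting basis-conjugating automorphisms of a free group always
generate a free group?
\end{q}

\end{document}
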